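\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Natural extensions and dual algorithms]{Natural extensions and dual algorithms for piecewise projective continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
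The matrices of a continued fraction map also act on linear forms. The resulting skew product is known to be the natural extension when its attractor has positive Lebesgue measure and agrees almost everywhere with its image. We remove these hypotheses in dimensions one and two. For an expanding map with an absolutely continuous invariant probability, either the fiber measures of the attractor lie in hyperplanes, or they have full Hausdorff dimension and the skew product is the natural extension. The matrices are real in dimension one and integral in dimension two. No Markov property, distortion bound or regularity of the partition is assumed. In particular, we obtain a geometric natural extension and a dual algorithm for the Jacobi--Perron algorithm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $p_n/q_n$ are the convergents of a real number, then the continued fraction of $q_{n-1}/q_n$ lists the first $n$ partial quotients backwards. The denominators thus remember the past, which is why the planar map of Nakada--Ito--Tanaka \cite{NIT} is a natural extension of the Gauss map. In a memoir published in 1868, Jacobi proposed an algorithm for pairs of real numbers, now named after him and Perron. Its denominators obey a recurrence of order three, but many choices of digits are compatible with a given triple of denominators. It is not at all clear that they remember the past.

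Arnoux and Nogueira \cite{AN} proposed to build natural extensions in any dimension by letting the matrices of an algorithm act on linear forms. Arnoux and Schmidt \cite{AS} studied the compact attractor $K$ of this skew product. They proved that it gives the natural extension provided that $K$ has positive Lebesgue measure and agrees with its image up to a null set. Domains of positive measure have been found for many algorithms; see Arnoux--Labb\'e \cite{AL}, Panti \cite{Pa}, Mercat \cite{Me} and Siukaev \cite{Si}. For Jacobi--Perron the experiments suggest a fractal \cite{AL}, and \cite{AS} counts this algorithm among the failures of the method. In another example of failure given there, the images of the different branches visibly overlap.

We show that such overlaps do no harm, at least in dimensions one and two. The attractor carries a canonical invariant measure, whether or not it has positive Lebesgue measure. Apart from one degenerate case, the images of this measure under different branches are mutually singular. The skew product is then invertible almost everywhere, and it is the natural extension.

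Our question belongs to the dimension theory of measures with overlaps. For products of independent matrices drawn from a finite set, the dimension of the limit measure was found by Hochman--Solomyak \cite{HS} for $\mathrm{SL}(2,\R)$ and by Li--Pan--Xu \cite{LPX} for $\mathrm{SL}(3,\R)$. The latter work builds on \cite{BHR,HR}; see \cite{LPZ} for recent progress on self-affine measures in higher dimension. Jordan--Rapaport \cite{JR} treat ergodic measures for finitely many similarities of the line. These theorems do not cover the digits of a continued fraction, which form a dependent process, often on an infinite alphabet. In the plane our proof takes a different and much shorter route, with no inverse theorem or sum-product estimate. It uses the fact that absolute continuity puts the entropy exactly at its critical value.

\subsection{Main results}

Let $I\subset\R^d$ be a bounded Borel set. For $x\in\R^d$ let $\bx$ be the column vector $(1,x)$, and write $M\cdot x$ for the projective action of a matrix $M$. Let $\A$ be a countable set of real $(d+1)\times(d+1)$ matrices of determinant $\pm1$. Let $A:I\to\A$ be a measurable map such that
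\[
Tx=A(x)^{-1}\cdot x
\]
defines a map of $I$ to itself. Throughout, we assume that
\begin{enumerate}
\item[(i.)] $T$ has an ergodic, absolutely continuous invariant probability $\mu$;
\item[(ii.)] $\log\|A\|$ is $\mu$-integrable, and the partition by the values of $A$ has finite entropy;
\item[(iii.)] the Lyapunov exponents of $T$ are positive.
\end{enumerate}
For integer matrices, the second half of (ii.) follows from the first.

Let $\check\PP^d$ be the projective space of row vectors, and define
\[
\widetilde T:I\times\check\PP^d\to I\times\check\PP^d,\qquad \widetilde T(x,u)=(Tx,\,uA(x)).
\]
In the coordinate $y$ given by $u=[1-y\cdot x,\,y]$, this map has Jacobian one and is in the standard form of \cite{AS}. For $d=1$ it is their planar map.

A point of the natural extension is an orbit $\hat x=(x_i)_{i\in\Z}$. Almost surely, the first row of $A(x_{-N})\cdots A(x_{-1})$ converges in direction to a point $u(\hat x)\in\check\PP^d$. The law $\widetilde\mu$ of $(x_0,u)$ is $\widetilde T$-invariant. We denote by $\nu_x$ the law of $u$ given $x_0=x$.

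\begin{thm}\label{t:main}
Suppose that $d=1$, or that $d=2$ and $\A\subset\mathrm{GL}(3,\Z)$. The following are equivalent.
\begin{enumerate}
\item[(a.)] The map $\hat x\mapsto(x_0,u)$ is an isomorphism from the natural extension of $(I,\mu,T)$ onto $(I\times\check\PP^d,\widetilde\mu,\widetilde T)$.
\item[(b.)] For almost every $x$, every set of positive $\nu_x$-measure has Hausdorff dimension $d$.
\item[(c.)] For a set of $x$ of positive measure, $\nu_x$ is not carried by a projective hyperplane.
\end{enumerate}
\end{thm}

Condition (c.) only asks that the support contain two points if $d=1$, or three non-collinear points if $d=2$. When the compact attractor $K$ of \cite{AS} exists, it carries $\widetilde\mu$, and (c.) implies $\dim_HK=2d$; see Remark~\ref{r:K}.

\begin{thm}\label{t:JP}
For $(x_1,x_2)\in(0,1]^2$ put $a=\lfloor x_2/x_1\rfloor$ and $b=\lfloor1/x_1\rfloor$. The map
\[
(x_1,x_2,s,t)\mapsto\Big(\frac{x_2}{x_1}-a,\ \frac1{x_1}-b,\ \frac{t}{b+s+at},\ \frac1{b+s+at}\Big)
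\]
of $[0,1]^4$, with the measure $\widetilde\mu$, is the natural extension of the Jacobi--Perron map. Moreover:
\begin{enumerate}
\item the law of $(s,t)$ has Hausdorff dimension $2$;
\item almost surely, $(s,t)$ alone determines all of the past digits, so that there is a dual algorithm on the $(s,t)$-plane;
\item the number of distinct triples of consecutive Jacobi--Perron denominators not exceeding $R$ is $R^{3-o(1)}$.
\end{enumerate}
\end{thm}

These theorems do not decide whether $K$ has positive Lebesgue measure, and they give no formula for the density of $\mu$. The case $d\ge3$ remains open; see Section~\ref{s:questions}.

\section{Basic definitions}

All logarithms are in base $2$. Functions on the natural extension are treated as random variables.

\subsection{Past, future and Oseledets directions}

\begin{notat}
We write $x=x_0$, and $\tau$ for the backward shift, so that $x\circ\tau^N=x_{-N}$. The \emph{past digits} are $a_i=A(x_{-i})$ for $i\ge1$. We put
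\[
\omega=(a_1,a_2,\dots),\qquad w_N=(a_1,\dots,a_N),\qquad W_N=a_N\cdots a_1 .
\]
The word of the first $N$ \emph{future digits} is $v_N=(A(x_0),\dots,A(x_{N-1}))$.
\end{notat}

We have $x_{-N}=W_N\cdot x$, and $x_{-N}$ determines its own forward orbit. Hence the three variables $x_{-N}$, $(x,w_N)$ and $(x,W_N)$ determine one another.

Let $\lambda_1\ge\dots\ge\lambda_{d+1}$ be the Lyapunov exponents of the cocycle $W_N$. Their sum is zero. Choose a basis of unit vectors $e_j$ adapted to the Oseledets splitting, let $e_j^*$ be the dual basis, and let $G$ be the matrix with columns $e_j$. Almost surely
\begin{equation}\label{e:osel}
W_N=G_N\,\mathrm{diag}(2^{\lambda_jN})\,G^{-1},\qquad \|G_N^{\pm1}\|\le2^{o(N)}.
\end{equation}
Indeed, the columns of $G_N$ have length $2^{o(N)}$, and $|\det G_N|=|\det G|$.

The line $\R\bx$ is invariant under the cocycle. The exponents of $T$ are the differences between the exponent of this line and the other $d$ exponents. Thus (iii.) says that $\lambda_1>\lambda_2$ and that $e_1$ is parallel to $\bx$. We put
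\[
\chi_j=\lambda_1-\lambda_{j+1}\quad(1\le j\le d),\qquad u=[e_1^*].
\]

\begin{notat}\label{n:plane}
If $d=2$, put $\beta=\chi_2-\chi_1=\lambda_2-\lambda_3$. If $\beta>0$, let $E=\R e_2$, seen as a point of $\PP^2$, and let $\Pi=\R e_1\oplus\R e_2$. Let $\ell\subset\check\PP^2$ be the line of forms vanishing on $e_3$. Then $E=\Pi\cap\ker u$, and $u$ is the intersection of the distinct lines $\ell$ and $E^\perp$.
\end{notat}

\begin{lem}\label{l:approx}
The following hold almost surely.
\begin{enumerate}
\item If $z_N$ are bounded row vectors with $z_N\bx_{-N}=1$, then $z_NW_N$ is proportional to $e_1^*+\sum_{j\ge2}t_je_j^*$ with $|t_j|\le2^{-\chi_{j-1}N+o(N)}$.
\item The word $w_N$ determines $u$ and $x_{-N}$ to within $2^{-\chi_1N+o(N)}$.
\item If $d=2$ and $\beta>0$, then $w_N$ determines $\Pi\circ\tau^N$ to within $2^{-\beta N+o(N)}$. It also determines a line $\ell_N$ with
\[
\dist(\ell,\ell_N)\le2^{-\beta N+o(N)},\qquad \dist(u,\ell_N)\le2^{-\chi_2N+o(N)}.
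\]
\end{enumerate}
\end{lem}

\begin{proof}
All three statements follow from \eqref{e:osel}. For (1), note that the first column of $G_N$ is $\pm2^{o(N)}\bx_{-N}$. For (2), use the first row and the longest column of $W_N$. For (3), approximate $\Pi\circ\tau^N$ by the kernel of the longest row of $W_N^{-1}$. The longest column of $W_N^{-1}$ is proportional to $e_3+t_2e_2+t_1e_1$, with $|t_2|\le2^{-\beta N+o(N)}$ and $|t_1|\le2^{-\chi_2N+o(N)}$. Take $\ell_N$ to be its annihilator.
\end{proof}

So $u$ is the point of the Introduction, and it is a function of $\omega$. By stationarity, $v_N$ determines $x$ and $\Pi$ to the precisions above, in probability. In particular, $x$ is a function of the future digits, and $\Pi$ is a function of $x$.

\subsection{Information}\label{ss:info}

If $X$ takes countably many values and $Y$ is arbitrary, let $i(X\mid Y)$ be minus the logarithm of the conditional probability, given $Y$, of the observed value of $X$. Its mean is the entropy $H(X\mid Y)$. We write $\II(X;Y)$ for mutual information.

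\begin{notat}
For sequences of real random variables, $\xi_N\lesssim\xi'_N$ means that $\Pr(\xi_N>\xi'_N+\epsilon N)\to0$ for every $\epsilon>0$. We write $\xi_N\approx\xi'_N$ if this holds in both directions.
\end{notat}

For any sub-probability vector $q(\cdot\mid Y)$, Markov's inequality gives
\[
\Pr\big(i(X\mid Y)>-\log q(X\mid Y)+t\big)\le2^{-t}.
\]
This inequality and the definition yield the following rules, in which all variables may depend on $N$.
\begin{enumerate}
\item[(I1)] $i(X,X'\mid Y)=i(X\mid Y)+i(X'\mid X,Y)$.
\item[(I2)] $i(X\mid Y,Y')\lesssim i(X\mid Y)$.
\item[(I3)] On any event on which $X$ belongs to a list of at most $2^{sN}$ values determined by $Y$, we have $i(X\mid Y)\lesssim sN$.
\item[(I4)] If $\II(X;Y)=o(N)$, then $i(X\mid Y)\approx i(X)$.
\item[(I5)] If $X=w_N$, or if $X$ takes $2^{O(N)}$ values, then $i(X\mid Y)/N$ is uniformly integrable. Hence $i(X\mid Y)\approx sN$ implies $H(X\mid Y)=sN+o(N)$.
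\end{enumerate}
For (I4), the difference $i(X)-i(X\mid Y)$ has mean $o(N)$, and its negative part has bounded mean. For (I5), take $q$ to be the product of the one-digit laws, or the uniform law. By (I1) we also have the symmetry
\begin{equation}\label{e:sym}
i(X\mid Y)-i(X\mid X',Y)=i(X'\mid Y)-i(X'\mid X,Y).
\end{equation}

\begin{defin}
We say that $Y$ \emph{nearly determines} $X$ if $i(X\mid Y)\approx0$.
\end{defin}

In that case (I1) and (I2) give $i(X,X'\mid Y)\approx i(X'\mid Y)\approx i(X'\mid X,Y)$ for every $X'$. We use this without comment.

Cut each projective space into its standard affine cubes, and let $\D_k$ be the partition into dyadic subcubes of side $2^{-k}$. On a projective line, identified with $\R/\Z$ by the angle, we use dyadic arcs instead. The cell containing a point $Z$ is written $[Z]_k$, real values of $k$ being rounded down. By (I3), if $Y$ determines $Z$ to within $2^{-k+o(N)}$, in probability, then it nearly determines $[Z]_k$.

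The function $k\mapsto i([Z]_k\mid Y)$ is monotone. Suppose that $Y$ and $Z$ do not depend on $N$. Then an estimate $i([Z]_k\mid Y)\approx sk$ or $i([Z]_k\mid Y)\gtrsim sk$, proved for $k=tN$ with a single $t>0$, holds uniformly for $0\le k\le CN$, for any $C$.

\subsection{The entropy}

The next lemma and the estimate $i([x]_k)\approx dk$, which follows from Lebesgue's differentiation theorem, are our only uses of absolute continuity.

\begin{lem}\label{l:entropy}
The number $h=H(a_1\mid x)$ satisfies
\[
h=(d+1)\lambda_1=\chi_1+\dots+\chi_d.
\]
Moreover $i(w_N)\approx hN$, $\II(w_N;x)=o(N)$ and $\II(v_N;\omega)=o(N)$.
\end{lem}

\begin{proof}
The first statement is Rokhlin's formula. Let $\phi$ be the density of $\mu$, and write $a_1\bx=q\,\bx_{-1}$. The inverse branch has Jacobian $|q|^{-d-1}$, so
\[
i(a_1\mid x)=(d+1)\log|q|+\log\phi(x)-\log\phi(x_{-1}).
\]
The left side is integrable, and $\log|q|$ is integrable with mean $\lambda_1$. The remaining coboundary is therefore integrable, and so it has mean zero.

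Since $x$ generates the same $\sigma$-algebra as the future digits, $h$ is the entropy of the digit process. Hence $H(w_N)=hN+o(N)$ and $H(w_N\mid x)=H(v_N\mid\omega)=hN$. The estimate for $i(w_N)$ is the Shannon--McMillan theorem.
\end{proof}

\section{A dimension formula}

This section gives a version of the formula of Ledrappier and Young \cite{LY}. Such formulas are known for finite affine systems \cite{Fe} and for products of independent matrices \cite{Ra,LL}. We prove what we need, since our processes are more general.

\subsection{Recovering the past}

Let $Z$ denote either $u$ or, in the setting of Notation~\ref{n:plane}, the point $E$. Define
\[
F_Z=H(a_1\mid x,Z),\qquad F=F_u.
\]

\begin{lem}\label{l:fiber}
Almost surely $i(w_N\mid x)/N\to h$ and $i(w_N\mid x,Z)/N\to F_Z$. Statement {\rm(a.)} of Theorem~\ref{t:main} holds if and only if $F=0$. If $F_Z=h$, then $Z$ is a function of $x$.
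\end{lem}

\begin{proof}
The variables $(x,Z,w_j)$ and $(x,Z)\circ\tau^j$ determine each other. Hence
\[
i(w_N\mid x,Z)=\sum_{j<N}i(a_1\mid x,Z)\circ\tau^j,
\]
and the same holds without $Z$. Birkhoff's theorem gives the limits. The equality $F=0$ holds exactly when $(x,u)$ determines every $w_N$, that is, the whole orbit. If $F_Z=h$, then $Z$ is independent of every $w_N$ given $x$. Since $Z$ is a function of $(x,\omega)$, it is then a function of $x$.
\end{proof}

For a point $z$ in the space where $Z$ takes its values, put $z_j=zW_j^{-1}$ if $Z=u$, and $z_j=W_jz$ if $Z=E$. We say that $z$ \emph{follows $Z$ within $r$ until time $N$} if $\dist(z_j,Z\circ\tau^j)<r$ for $0\le j<N$.

\begin{lem}\label{l:list}
Given $\epsilon>0$, there exist $r>0$ and lists $\LL_N(x,z)$, each of at most $2^{(F_Z+2\epsilon)N}$ words, with the following property. Almost surely, for all large $N$, the word $w_N$ belongs to $\LL_N(x,z)$ for every $z$ that follows $Z$ within $r$ until time $N$.
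\end{lem}

\begin{proof}
Choose a finite partition $\mathcal Q$, whose boundaries $Z$ avoids almost surely, such that $H(a_1\mid x,\mathcal Q(Z))<F_Z+\epsilon/2$. Let $p$ be the law of $a_1$. For small $\eta>0$, put
\[
q(a\mid x,z)=(1-\eta)\Pr\big(a_1=a\mid x,\ \mathcal Q(Z)=\mathcal Q(z)\big)+\eta\,p(a),
\]
using $p$ wherever the conditional probability is undefined. The function
\[
g_r=\sup\{-\log q(a_1\mid x,z)\mid\dist(z,Z)<r\}
\]
is dominated by $-\log(\eta p(a_1))$, which is integrable. So $\EE g_r<F_Z+\epsilon$ for small $\eta$ and $r$.

For fixed $x$ and $z$, the product $\prod_{j<N}q(a_{j+1}\mid W_j\cdot x,z_j)$ is a probability vector on the words of length $N$. Let $\LL_N(x,z)$ consist of the words of weight at least $2^{-(F_Z+2\epsilon)N}$. If $z$ follows $Z$, then minus the logarithm of the weight of $w_N$ is at most $\sum_{j<N}g_r\circ\tau^j$. Birkhoff's theorem finishes the proof.
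\end{proof}

For $Z=u$ we apply this to the box
\[
U_N=\Big\{\big[e_1^*+\textstyle\sum_{j\ge2}t_je_j^*\big]\ \Big|\ |t_j|\le2^{-(\chi_{j-1}+\epsilon)N}\Big\}.
\]
By \eqref{e:osel}, almost surely and for large $N$, every point of $U_N$ follows $u$ within $r$ until time $N$. Likewise, every point of $\PP(\Pi)$ within $2^{-(\chi_1+\epsilon)N}$ of $E$ follows $E$.

\begin{cor}\label{c:finite}
We have $i(w_N\mid x,[u]_k)\approx FN$ for $k\ge\chi_dN$. In the setting of Notation~\ref{n:plane}, we have $i(w_N\mid x,[E]_k)\approx F_EN$ for $k\ge\chi_1N$.
\end{cor}

\begin{proof}
The lower bounds follow from (I2) and Lemma~\ref{l:fiber}. For the upper bounds, refine the cell by $2\epsilon N$ further levels. This costs $O(\epsilon N)$ in information. Choose $z$ in the refined cell, and on $\PP(\Pi)$ in the second case, which is possible since $x$ determines $\Pi$. Then $z$ follows $Z$, so Lemma~\ref{l:list} and (I3) apply. Let $\epsilon\to0$.
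\end{proof}

\subsection{The formula}

\begin{prop}\label{p:formula}
If $d=1$, then $i([u]_k\mid x)\approx\delta k$ with $\delta=1-F/h$. If $d=2$ and $\beta>0$, define $\gamma$ and $\delta$ by
\begin{equation}\label{e:LY}
\gamma\chi_1=h-F_E,\qquad \delta\chi_2=h-F+\gamma\beta.
\end{equation}
Then $i([E]_k\mid x)\approx\gamma k$ and $i([u]_k\mid x)\approx\delta k$. Moreover
\begin{equation}\label{e:needle}
i([u]_{\chi_2N}\mid x,w_N)\approx\gamma\beta N.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{e:sym} and Corollary~\ref{c:finite},
\begin{equation}\label{e:diff}
i([Z]_k\mid x)-i([Z]_k\mid x,w_N)\approx(h-F_Z)N
\end{equation}
for the values of $k$ in that corollary. By Lemma~\ref{l:approx}, $w_N$ nearly determines $[u]_{\chi_1N}$. Since $h=\chi_1$ when $d=1$, this settles that case.

Let $d=2$. As $E=\Pi\cap\ker u$, the pair $(x,w_N)$ nearly determines $[E]_{\chi_1N}$. Taking $Z=E$ and $k=\chi_1N$ in \eqref{e:diff}, we get $i([E]_k\mid x)\approx\gamma k$. Taking $k=\chi_2N$ instead then gives
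\[
i([E]_{\chi_2N}\mid x,w_N)\approx\gamma\beta N.
\]

The point $u$ lies on $E^\perp$ and within $2^{-\chi_2N+o(N)}$ of $\ell_N$. The line $\ell_N$ tends to $\ell$, which is transverse to $E^\perp$. So, given $(x,w_N)$, the cells $[u]_{\chi_2N}$ and $[E]_{\chi_2N}$ nearly determine each other. This proves \eqref{e:needle}. Finally, apply \eqref{e:diff} with $Z=u$ and $k=\chi_2N$.
\end{proof}

Given $x$, the point $E$ lies on a known line. Therefore $\gamma\le1$, and of course $\delta\le d$.

\subsection{Consequences of invertibility}

The next proposition holds in every dimension. It shows that (a.) implies (b.) in Theorem~\ref{t:main}. That (b.) implies (c.) is clear.

\begin{prop}\label{p:dim}
Suppose that $F=0$. Then, for almost every $x$, every set of positive $\nu_x$-measure has Hausdorff dimension $d$. Moreover, the first row $\bq_N$ of $W_N$ satisfies $i(\bq_N)\gtrsim hN$.
\end{prop}

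\begin{proof}
Fix $\epsilon>0$. Let $\Omega$ be the set of orbits such that, for all $N\ge N_0$:
\begin{itemize}
\item $w_N\in\LL_N(x,z)$ for all $z\in U_N$;
\item $\Pr(w_N\mid x)\le2^{-(h-\epsilon)N}$;
\item $U_N$ has diameter at most $r_N=2^{-\chi_1N}$ and volume at least $2^{-(h+(d+1)\epsilon)N}$.
\end{itemize}
Since $h=\sum\chi_j$, the measure of $\Omega$ tends to $1$ as $N_0\to\infty$.

Fix $x$ and a ball $B$ of radius $r_N$. Consider the words that occur as $w_N$ for some orbit in $\Omega$ over $x$ with $u\in B$, and choose one such orbit for each word. The corresponding boxes $U_N$ lie in $2B$, and no point belongs to more than $2^{2\epsilon N}$ of them. So there are at most $Cr_N^d\,2^{(h+(d+3)\epsilon)N}$ such words, and
\[
\Pr(\Omega\cap\{u\in B\}\mid x)\le Cr_N^d\,2^{(d+4)\epsilon N}.
\]
The first statement follows from the mass distribution principle, on letting $N_0\to\infty$ and then $\epsilon\to0$.

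For the second, fix $\eta>0$, take $\epsilon\le\eta\chi_1/2$, and put $N'=\lfloor(1-\eta)N\rfloor$. By Lemma~\ref{l:approx}(1), $[\bq_N]\in U_{N'}$ for large $N$. Hence $i(w_{N'}\mid x,\bq_N)\lesssim2\epsilon N$. By (I2) and \eqref{e:sym},
\[
i(\bq_N)\gtrsim i(\bq_N\mid x)\gtrsim hN'-2\epsilon N.
\]
Let $\eta\to0$.
\end{proof}

\begin{rem}\label{r:K}
Let $K\subset I\times\R^d$ be compact, forward invariant under $\widetilde T$ in the coordinate $y$, and with projection $I$, as in \cite{AS}. Choose a point of $K$ over $x_{-N}$ and push it forward $N$ times. By Lemma~\ref{l:approx}(1) the images tend to $(x,u)$, so $\widetilde\mu(K)=1$. If (b.) holds, then the fibers of $K$ have dimension $d$ over a set of positive Lebesgue measure. It follows that $\dim_HK=2d$, by \cite[Theorem~7.7]{Mat}.
\end{rem}

\section{Unimodular algorithms in the plane}

In this section $d=2$ and $\A\subset\mathrm{GL}(3,\Z)$. We prove that (c.) implies $F=0$.

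A word $w_N$ confines $u$ to a needle of length $2^{-\chi_1N}$ and width $2^{-\chi_2N}$, lying along $\ell$. Since the matrices are integral, essentially different needles through a point must have different directions. Too many directions force the dimension to be large. This last principle goes back to Hochman and Rapaport \cite{HR}; here a Fourier estimate is enough to apply it.

\subsection{Many pasts give many directions}

The counting argument below is the one Ledrappier \cite{Le} used for Poisson boundaries of discrete groups. We identify the line $\ell$ with the point $[e_3]$.

\begin{lem}\label{l:discrete}
If $\beta=0$, then $F=0$. If $\beta>0$, then
\[
i([\ell]_j\mid x,u)\gtrsim\sigma j,\qquad\text{where }\sigma=F/\beta.
\]
\end{lem}

\begin{proof}
Let $\beta>0$. From $x$ and $u$ we know $e_1$ and $e_2$, up to sign. From $[\ell]_{\beta N}$ we can also choose a unit vector $e_3'\in\ker u$ within $C2^{-\beta N}$ of $\pm e_3$. By \eqref{e:osel}, $|W_Ne_3'|\le2^{\lambda_3N+o(N)}$.

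Let $P$ be the matrix with columns $2^{-\lambda_1N}e_1$, $2^{-\lambda_2N}e_2$ and $2^{-\lambda_3N}e_3'$. With probability tending to one,
\[
\|W_NP\|\le2^{\epsilon N}\quad\text{and}\quad|\det P|\ge2^{-\epsilon N}.
\]
If $W,W'\in\mathrm{GL}(3,\Z)$ both satisfy the first inequality, then $W'W^{-1}=(W'P)(WP)^{-1}$ is an integer matrix of norm at most $2^{4\epsilon N}$. So there are only $2^{O(\epsilon N)}$ candidates for $W_N$.

As $(x,W_N)$ determines $w_N$, we conclude that $(x,u,[\ell]_{\beta N})$ nearly determines $w_N$. By Lemma~\ref{l:fiber}, $i([\ell]_{\beta N}\mid x,u)\gtrsim FN$, as required.

If $\beta=0$, use any orthonormal basis of $\ker u$ in place of $e_2,e_3'$. The same count shows that $(x,u)$ nearly determines $w_N$.
\end{proof}

From now on $\beta>0$. Note that $\sigma\le1$, since $\ell$ passes through $u$.

\subsection{Two futures for one past}

\begin{lem}\label{l:two}
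Either $\delta\le2\gamma$, or $E$ is a function of $x$.
\end{lem}

\begin{proof}
Take two copies of the process which share the past digits $\omega$ and are conditionally independent given $\omega$. Primes refer to the second copy. The two copies have the same $u$.

Put $k=\chi_1N$. Let $v=v_L$, with $L$ a large enough multiple of $N$ that $v$ nearly determines $[x]_k$ and $[\Pi]_k$. By conditional independence and Lemma~\ref{l:entropy},
\[
\II(\omega;v,v')\le2\,\II(\omega;v)=o(N).
\]
So (I4) gives
\begin{equation}\label{e:indep}
i(X\mid v,v')\approx i(X)\quad\text{whenever $X$ is a function of $\omega$.}
\end{equation}

The pair $(v,w_N)$ nearly determines $[E]_k$. Hence, by \eqref{e:sym}, (I2) and Lemmas~\ref{l:entropy} and~\ref{l:fiber},
\begin{align*}
i([E]_k\mid v)&\approx i(w_N\mid v)-i(w_N\mid v,[E]_k)\\
&\lesssim i(w_N)-i(w_N\mid x,E)\approx\gamma k.
\end{align*}

Suppose first that $E\ne E'$ with positive probability. On this event $u$ is the annihilator of $E+E'$, so that
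\[
i([u]_k\mid v,v')\lesssim i([E]_k\mid v)+i([E']_k\mid v')\lesssim2\gamma k .
\]
By \eqref{e:indep} and (I2), the left side is $\gtrsim\delta k$. Thus $\delta\le2\gamma$.

Suppose now that $E=E'$ almost surely, so that $E$ is a function of $\omega$. We claim that $\Pi\neq\Pi'$ with positive probability. If not, $\omega$ determines a line containing $x$, and $i([x]_k\mid\omega)\lesssim k$. But
\[
\II([x]_k;\omega)\le\II(v;\omega)+H([x]_k\mid v)=o(N),
\]
so $i([x]_k\mid\omega)\approx i([x]_k)\approx2k$. This contradiction proves the claim.

On the event $\Pi\ne\Pi'$ we have $E=\Pi\cap\Pi'$, and so $i([E]_k\mid v,v')\approx0$ there. By \eqref{e:indep} and (I2), this quantity is $\gtrsim\gamma k$. Hence $\gamma=0$, that is, $F_E=h$. By Lemma~\ref{l:fiber}, $E$ is a function of $x$.
\end{proof}

\subsection{The mass of strips}

We need a form of Falconer's estimate for exceptional projections \cite{Fa} in which the set of directions may depend on the point. The proof is a high--low frequency decomposition in the spirit of \cite{GSW}. Let $S(y,\theta,r)$ be the $r$-neighborhood of the line through $y$ with direction $\theta$.

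\begin{lem}\label{l:strip}
Let $0\le\delta\le2$, $0\le\sigma\le1$, $0<\rho<1/2$ and $B\ge1$. Let $\nu$ be a measure on $[0,1]^2$, and let $\vartheta_y$ be a measurable family of measures on directions, all of mass at most one. Suppose that, for every $r\ge\rho$, discs of radius $r$ have $\nu$-mass at most $Br^\delta$, and arcs of length $r$ have $\vartheta_y$-mass at most $Br^\sigma$. Put
\[
D(r)=\frac1r\iint\nu\big(S(y,\theta,r)\big)\,d\vartheta_y(\theta)\,d\nu(y),\qquad\kappa=\max(0,\,2-\delta-\sigma).
\]
Then $D(r)\le CB^2\log^2(1/\rho)\,\rho^{-\kappa}$ for all $r\ge\rho$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $n_\theta$ be the unit normal to the direction $\theta$, and let $(\theta,s)$ denote the line $\{y\mid y\cdot n_\theta=s\}$. Let $\Sigma$ be the image of $d\vartheta_y(\theta)\,d\nu(y)$ under $(y,\theta)\mapsto(\theta,y\cdot n_\theta)$. Fix a smooth, even, compactly supported $\psi\ge0$ of integral one which is positive on $[-1,1]$. Write $g_r=r^{-1}g(\cdot/r)$ for any function $g$, and put
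\[
R_r(\theta,s)=\int\psi_r(y\cdot n_\theta-s)\,d\nu(y).
\]
Then $D(r)\le C\int R_r\,d\Sigma$, and this integral is at most $C$ when $r\ge1$.

Let $\rho\le r\le1$ and $\Phi=R_r-R_{2r}$. Cut the $(\theta,s)$-plane into squares $\Delta$ of side $r$. By Cauchy--Schwarz,
\begin{equation}\label{e:CS}
\Big|\int\Phi\,d\Sigma\Big|^2\le\sum_\Delta\Sigma(\Delta)^2\cdot\sum_\Delta\sup_\Delta|\Phi|^2 .
\end{equation}

Fix a line $L\in\Delta$. If the line of $(y,\theta)$ also belongs to $\Delta$, then $y$ is within $3r$ of $L$, and $\theta$ lies in a fixed arc of length $r$. So $\Sigma(\Delta)$ is at most $Br^\sigma$ times the $\nu$-mass of the $3r$-neighborhood of $L$. Integrating over $L$ against $\Sigma$, we find
\[
\sum_\Delta\Sigma(\Delta)^2\le3Br^{1+\sigma}D(3r).
\]

Next let $i,j\in\{0,1\}$. The function $(r\partial_\theta)^i(r\partial_s)^j\Phi$ is a combination, with bounded coefficients, of at most two functions of the form
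\[
\int g_r(y\cdot n_\theta-s)\,d\nu'(y).
\]
Here $0\le\nu'\le\nu$, and $g$ is $\psi-\psi_2$ or one of its first two derivatives. Each such $\hat g$ vanishes at $0$ and decays rapidly. By Plancherel's theorem in $s$ and polar coordinates, the squared $L^2$ norm of such a function is at most
\[
C\int_{\R^2}|\hat g(r|\xi|)|^2\,|\hat\nu'(\xi)|^2\frac{d\xi}{|\xi|}
\le Cr\int_{\R^2}\frac{|\hat\nu'(\xi)|^2}{(1+r^2|\xi|^2)^2}\,d\xi\le CBr^{\delta-1}.
\]
The last step uses the bound on the mass of discs, and the fact that the Fourier transform of $(1+|\xi|^2)^{-2}$ is bounded and decays exponentially. The one-dimensional Sobolev inequality, applied in each variable on each square, now gives
\[
\sum_\Delta\sup_\Delta|\Phi|^2\le CBr^{\delta-3}.
\]

Put $D^*=\sup_{r\ge\rho}D(r)$, which is finite. By \eqref{e:CS}, $|\int\Phi\,d\Sigma|\le CB\rho^{-\kappa/2}\sqrt{D^*}$. Summing over dyadic scales, we get
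\[
D^*\le C+CB\log(1/\rho)\,\rho^{-\kappa/2}\sqrt{D^*},
\]
and the lemma follows.
\end{proof}

\begin{prop}\label{p:strip}
Either $\delta\ge1+\gamma$, or $F\le(1-\gamma)\beta$.
\end{prop}

\begin{proof}
Fix a small $\epsilon>0$. Put $k=\lfloor\chi_1N\rfloor$, $M=\lfloor\beta N\rfloor$ and $Q=[u]_k$. Recall that $w_N$ nearly determines $Q$. By Proposition~\ref{p:formula} and Lemmas~\ref{l:discrete} and~\ref{l:approx}, the following hold with probability tending to one:
\begin{enumerate}
\item[(G1)] $|i([u]_{k+j}\mid x,Q)-\delta j|\le\epsilon N$ for $0\le j\le M$;
\item[(G2)] $i([\ell]_j\mid x,u)\ge\sigma j-\epsilon N$ for $0\le j\le M$;
\item[(G3)] $i([u]_{k+M}\mid x,Q,w_N)\ge\gamma M-\epsilon N$;
\item[(G4)] $\dist(u,\ell_N)\le2^{-k-M+\epsilon N}$ and $\dist(\ell,\ell_N)\le2^{-M+\epsilon N}$.
\end{enumerate}

Given $(x,Q)$, magnify $Q$ to the unit square. Let $y$ be the image of $u$, and $\theta$ the direction of $\ell$. Condition (G1) depends only on the cell $[u]_{k+M}$; call the cells satisfying it \emph{good}. Let $\nu$ be the conditional law of $y$ given $(x,Q)$, restricted to the good cells. Let $\vartheta_y$ be the conditional law of $\theta$ given $(x,u)$, restricted to the event (G2). These satisfy the hypotheses of Lemma~\ref{l:strip}, with $\rho=2^{-M}$ and $B=C2^{\epsilon N}$. Each good cell has $\nu$-mass at least $2^{-\delta M-\epsilon N}$.

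With probability tending to one, the triple $(x,Q,w_N)$ is such that (G1)--(G4) have conditional probability at least $1/2$. For such a triple, (G3) shows that at least $2^{\gamma M-\epsilon N-1}$ good cells come within $2^{-k-M+\epsilon N}$ of $\ell_N$. If the actual orbit also satisfies (G4), then after magnification these cells lie in $S(y,\theta,r)$, where $r=C2^{-M+\epsilon N}$.

Therefore, with probability tending to one, (G1) and (G2) hold and
\[
\nu\big(S(y,\theta,r)\big)\ge2^{(\gamma-\delta)M-2\epsilon N-1}.
\]
So for some $(x,Q)$ we have $D(r)\ge2^{(1+\gamma-\delta)M-3\epsilon N}/C$. Lemma~\ref{l:strip} gives $D(r)\le CM^22^{\kappa M+2\epsilon N}$. Letting $N\to\infty$ and then $\epsilon\to0$, we obtain
\[
1+\gamma-\delta\le\max(0,\,2-\delta-\sigma).
\]
Thus $\delta\ge1+\gamma$ or $\sigma\le1-\gamma$.
\end{proof}

\subsection{The theorem in the plane}

\begin{proof}[Proof of Theorem~\ref{t:main} for $d=2$]
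Assume (c.). We show that $F=0$. By Lemma~\ref{l:discrete}, we may suppose that $\beta>0$. If $E$ were a function of $x$, then $\nu_x$ would be carried by the line $E^\perp$. So Lemma~\ref{l:two} gives $\delta\le2\gamma$. Recall that $\gamma\le1$ and $h=\chi_1+\chi_2$.

If $\delta\ge1+\gamma$, then $\gamma=1$ and $\delta=2$. By \eqref{e:LY}, $F=h+\beta-2\chi_2=0$.

Otherwise $F\le(1-\gamma)\beta$, by Proposition~\ref{p:strip}. Then \eqref{e:LY} gives
\[
2\gamma\chi_2\ge\delta\chi_2\ge h-(1-\gamma)\beta+\gamma\beta=2\chi_1+2\gamma\beta .
\]
Since $\chi_2-\beta=\chi_1$, this says that $\gamma\ge1$. Hence $F=0$ again.
\end{proof}

\section{Piecewise homographies}

Now $d=1$, and the matrices may generate any subgroup, discrete or not. We have $h=\chi_1=2\lambda_1$ and $\delta=1-F/h$. If $\delta=0$, then $u$ is a function of $x$ by Lemma~\ref{l:fiber}, and (c.) fails. So it remains to rule out
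\[
0<\delta<1,
\]
which we assume throughout this section.

We follow the scheme of Hochman and Solomyak \cite{HS}, with two changes. Independence of the digits is replaced by a bound on mutual information. Their Diophantine hypothesis is replaced by the absolute continuity of $\mu$.

Let $\nu$ be the law of $u$. Since $w_N$ nearly determines $[u]_{hN}$ and $\II(w_N;x)=o(N)$, we have
\begin{equation}\label{e:uncond}
\II([u]_k;x)=o(k),\qquad H([u]_k)=\delta k+o(k).
\end{equation}

\subsection{The same entropy at most scales}

\begin{notat}
For a probability $\eta$ on an interval or on the circle, let $\eta_{[y]_j}$ be its normalized restriction to the cell $[y]_j$. Put
\[
H_m(\eta,y,j)=\tfrac1m\,H(\eta_{[y]_j},\D_{j+m}).
\]
\end{notat}

\begin{lem}\label{l:uniform}
$\displaystyle\lim_{m\to\infty}\ \limsup_{J\to\infty}\ \frac1J\sum_{j=1}^J\EE\,|H_m(\nu,u,j)-\delta|=0$.
\end{lem}

\begin{proof}
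Choose $j$ uniformly in $\{1,\dots,J\}$. Let $J\to\infty$ and then $m\to\infty$, and use the notation of \S\ref{ss:info} with $m$ in the role of $N$. All informations are computed for the given $j$.

By \eqref{e:uncond}, the mean of $H_m(\nu,u,j)$ tends to $\delta$. Also, $mH_m(\nu,u,j)$ is the conditional mean of $i([u]_{j+m}\mid[u]_j)$ given $[u]_j$. It is therefore enough to prove that
\[
i([u]_{j+m}\mid[u]_j)\gtrsim\delta m.
\]

For row vectors not vanishing on $\bx$, put
\[
d_x(z,z')=\frac{|\det(z,z')|}{|ze_1|\,|z'e_1|}.
\]
Away from $\bx^\perp$, this is a distance locally comparable to the angle. With $S_t=2\log|W_te_1|$, we have the exact relation
\begin{equation}\label{e:affine}
d_x(zW_t,z'W_t)=2^{-S_t}d_{x_{-t}}(z,z').
\end{equation}

The sums $S_t$ are Birkhoff sums of an integrable function of mean $h$. Let $t=t_j$ be the first time with $S_t\ge j$, and let $g=|S_1|\circ\tau^{-1}$. Then $0\le S_t-j\le g\circ\tau^t$, and a given time $t$ serves for at most $g\circ\tau^t+1$ values of $j$. By Birkhoff's theorem, for any measurable set $\Omega$ of orbits,
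\begin{equation}\label{e:dom}
\limsup_{J\to\infty}\ \Pr(\tau^{t}\hat x\in\Omega)\le\frac1h\,\EE\big[(g+1)1_\Omega\big].
\end{equation}
In particular, $S_t-j$ is bounded in probability. So are the reciprocals of the angles from $u$ to $\bx^\perp$ and from $u\circ\tau^t$ to $\bx_{-t}^\perp$.

Let $Y=(x,w_t)$. By \eqref{e:affine}, $Y$ nearly determines $[u]_j$, and $(Y,[u]_{j+m})$ nearly determines $[u\circ\tau^t]_m$. Since $t$ is a stopping time for the variables $(x,w_N)$, it follows that
\begin{align*}
i([u]_{j+m}\mid[u]_j)&\gtrsim i([u]_{j+m}\mid Y,[u]_j)\\
&\gtrsim i([u\circ\tau^t]_m\mid Y)=i([u]_m\mid x)\circ\tau^t .
\end{align*}
The last expression is $\approx\delta m$, by Proposition~\ref{p:formula} and \eqref{e:dom}.
\end{proof}

\subsection{Separation}

For the rest of the section we write $y=u\circ\tau^N$ and $f(z)=zW_N$. Thus $u=f(y)$, and $y$ has law $\nu$.

\begin{lem}\label{l:sep}
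Let $C_0=20h/\delta$ and $k=C_0N$. Then $(x,[y]_k,[u]_k)$ nearly determines $w_N$.
\end{lem}

\begin{proof}
The word $w_N$ nearly determines $[x_{-N}]_{hN}$, and both have information $\approx hN$. By \eqref{e:sym}, the cell $[x_{-N}]_{hN}$ therefore nearly determines $w_N$. So it suffices to locate $x_{-N}$ to within $2^{-hN}$.

There is a set $\mathcal W$ of at most $2^{2hN}$ matrices, of determinant $\pm1$ and norm at most $2^{hN}$, which contains $W_N$ with probability tending to one. Call $W,W'\in\mathcal W$ \emph{far apart} if $W'W^{-1}$ is at distance at least $2^{-2hN}$ from every scalar matrix. In that case the quadratic form
\[
z\mapsto\det(zW',zW)=\pm\det(zW'W^{-1},z)
\]
has norm at least $2^{-2hN}/C$. The directions $z$ with $\dist(zW,zW')\le C2^{2hN-k}$ then lie in a bounded number of arcs of length $C2^{3hN-k/2}\le2^{-k/3}$.

Taking all such pairs, we obtain $O(2^{4hN})$ arcs of length $2^{-k/3}$. We have $i([y]_{k/3})\gtrsim\delta k/3$ and $\delta k/3>6hN$. By (I3), $y$ avoids all of these arcs with probability tending to one.

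Now choose any $W'\in\mathcal W$ that sends some point of $[y]_k$ into $[u]_k$. The map $z\mapsto zW'$ is $2^{2hN}$-Lipschitz, so $\dist(yW',yW_N)\le C2^{2hN-k}$. Hence, with probability tending to one, $W'$ and $W_N$ are not far apart. Then $W'\cdot x$ is within $C2^{-2hN}$ of $W_N\cdot x=x_{-N}$.
\end{proof}

\subsection{The theorem on the line}

We use Hochman's inverse theorem \cite[Theorem~2.7]{Ho} in the following form.

\begin{thm}[Hochman]\label{t:hoch}
Given $c,\epsilon\in(0,1)$ and $m\ge1$, there exists $\delta'>0$ such that the following holds for all large $n$. If $\xi,\eta$ are probabilities on $[0,1]$ with
\[
H(\xi,\D_n)\ge cn\quad\text{and}\quad H(\xi*\eta,\D_n)<H(\eta,\D_n)+\delta'n,
\]
then
\begin{equation}\label{e:hoch}
\frac1n\sum_{j=1}^n\eta\{y\mid H_m(\eta,y,j)>1-\epsilon\}\ge\frac c2 .
\end{equation}
\end{thm}

The cited statement says that at all but a small proportion of the scales, either most components of $\eta$ are nearly uniform, or most components of $\xi$ are nearly atomic. The lower bound on $H(\xi,\D_n)$ limits the number of scales of the second kind, which gives \eqref{e:hoch}.

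\begin{proof}[Proof of Theorem~\ref{t:main} for $d=1$]
We derive a contradiction from $0<\delta<1$. Note that $F>0$. Put $j_0=\lfloor FN/2\rfloor$, and let $y_j$ be the left endpoint of $[y]_j$.

For a unit vector $z$ we have $|f'(z)|=|zW_N|^{-2}$. Both $|yW_N|$ and $\|W_N\|$ are $2^{hN/2+o(N)}$. So there is an event $\Omega$, determined by $(w_N,[y]_{j_0})$ and of probability tending to one, with the following properties. On $\Omega$, the relative oscillation of $f'$ over $[y]_{j_0}$ is at most $1/N$, and $\log|f'|=-hN+o(N)$ uniformly on this cell.

On $\Omega$, round $f'(y_{j_0})$ to a number $s$ of the form $\pm(1+1/N)^p$ with $p\in\Z$. It takes $O(N^2)$ values. From now on we condition on $\Omega$. This changes the entropies covered by (I5) by only $o(N)$.

Fix $n$. Let $j$ run through $j_0,j_0+n,j_0+2n,\dots$, stopping at the first value $j_1\ge C_0N$. \emph{On average} refers both to these $j<j_1$ and to the randomness. Terms $O(1)$ are absolute, and $N\to\infty$ with $n$ fixed.

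Put $k=k(j)=j-\lfloor\log|s|\rfloor$, and let $b_j$ be the left endpoint of $[f(y_j)]_k$. Define
\[
\CC_j=(x,s,[y]_j,b_j),\qquad X_j=\frac{f(y_j)-b_j}{s\,2^{-j}},\qquad Y_j=2^j(y-y_j).
\]
Both $\CC_j$ and $X_j$ are functions of $(x,w_N,[y]_j)$. We have
\begin{equation}\label{e:sum}
u=b_j+s\,2^{-j}\big(X_j+Y_j+O(1/N)\big).
\end{equation}
Let $\xi_j$ be the law of $X_j$ given $\CC_j$. It is carried by $[0,1]$ or by $[-1,0]$. Let $\eta_j$ be the measure $\nu_{[y]_j}$, magnified to $[0,1]$.

\smallskip
\emph{Step 1: $X_j$ and $Y_j$ are nearly independent.}
Let $\Delta_j$ be the mean relative entropy, with respect to $\nu_{[y]_j}$, of the law of $[y]_{j+n}$ given $(x,w_N,[y]_j)$. Before conditioning on $\Omega$, the chain rule, stationarity and \eqref{e:uncond} give
\[
\sum_j\Delta_j\le\II([y]_{j_1};x,w_N)=\II([u]_{j_1};x)=o(N).
\]
As $\Omega$ is determined by $(w_N,[y]_{j_0})$, conditioning on it at most doubles this sum.

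By Pinsker's inequality, the law of $(X_j,[Y_j]_n)$ given $\CC_j$ is on average within $o(1)$, in total variation, of the corresponding law under $\xi_j\otimes\eta_j$. Moreover $\II(w_N;[y]_{j+n}\mid\CC_j)\le\Delta_j$.

\smallskip
\emph{Step 2: $\xi_j$ has positive entropy.}
The variables $(x,u,s,[y]_{j_0})$ determine $\CC_{j_0}$ up to a bounded number of choices. Since $H(w_N\mid x,u)=FN+o(N)$, we get
\[
H(w_N\mid\CC_{j_0})\ge FN/2-o(N).
\]
By Lemma~\ref{l:sep}, $H(w_N\mid\CC_{j_1})=o(N)$.

For large $N$, the variables $(\CC_j,[y]_{j+n},[X_j]_n)$ determine $\CC_{j+n}$ up to a bounded number of choices. Therefore
\[
H(w_N\mid\CC_j)-H(w_N\mid\CC_{j+n})\le\Delta_j+H([X_j]_n\mid\CC_j)+O(1).
\]
Sum over $j$, and put $c=F/(4C_0)$. We find that $H(\xi_j,\D_n)\ge2cn-O(1)$ on average. For large $n$, it follows that $H(\xi_j,\D_n)\ge cn$ with probability at least $c/2$.

\smallskip
\emph{Step 3: convolution with $\xi_j$ does not increase entropy.}
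By \eqref{e:sum}, $\CC_j$ determines $[u]_k$ up to a bounded number of choices, and
\[
H([X_j+Y_j]_n\mid\CC_j)\le H([u]_{k+n}\mid s,[u]_k)+O(1).
\]
The entropies on the right telescope, because $k(j+n)=k(j)+n$. By \eqref{e:uncond}, their sum is $\delta(j_1-j_0)+o(N)$. Together with Step~1, this gives $H(\xi_j*\eta_j,\D_n)\le\delta n+O(1)$ on average. By \eqref{e:uncond} again, $H(\eta_j,\D_n)=\delta n+o(1)$ on average. Hence
\begin{equation}\label{e:nogrowth}
H(\xi_j*\eta_j,\D_n)-H(\eta_j,\D_n)\le O(1)\quad\text{on average.}
\end{equation}

\smallskip
\emph{Step 4: the contradiction.}
Take $\epsilon=(1-\delta)/2$. By Lemma~\ref{l:uniform} and Markov's inequality, we can choose $m$, independently of $n$, so that for large $N$ the measure $\eta_j$ satisfies \eqref{e:hoch} with probability at most $c/4$. Let $\delta'$ be given by Theorem~\ref{t:hoch}, and let $n$ be large.

By Step~2, the left side of \eqref{e:nogrowth} is at least $\delta'n$ with probability at least $c/4$. It is always at least $-O(1)$, by concavity of entropy. Its average is therefore at least $c\delta'n/4-O(1)$. For large $n$ this contradicts \eqref{e:nogrowth}.
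\end{proof}

\section{Examples: Jacobi--Perron and others}

\subsection{The Jacobi--Perron algorithm}

The map is $T(x_1,x_2)=(\{x_2/x_1\},\{1/x_1\})$ on the unit square, and its matrices are
\[
A_{a,b}=\begin{pmatrix}b&0&1\\1&0&0\\a&1&0\end{pmatrix},\qquad0\le a\le b,\quad b\ge1 .
\]
It has an ergodic invariant probability whose density $\phi$ is bounded above and away from zero \cite{Sc}. Condition (ii.) follows, since the cylinder of $(a,b)$ has area $O(b^{-3})$. For (iii.), see \cite{BG}.

In the chart $u=[1,s,t]$, the matrix $A_{a,b}$ acts by
\begin{equation}\label{e:JPdual}
(s,t)\mapsto\frac{(t,\,1)}{b+s+at}.
\end{equation}
This preserves $[0,1]^2$. So $u$ lies in that square, and $\widetilde T$ is the map of Theorem~\ref{t:JP}.

The inverse branch of $(a,b)$ is admissible at $x$ if and only if $a<b$ or $x_1<x_2$. It lands in the triangle $I^+=\{x_1<x_2\}$ if and only if $a\ge1$. Hence every past word that is admissible somewhere is admissible at all points of $I^+$.

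\begin{proof}[Proof of Theorem~\ref{t:JP}]
For almost every $x\in I^+$, the past word $(1,1),(1,1),(1,b)$ and its suffixes have positive conditional probability, for every $b\ge1$. As $b\to\infty$, the map \eqref{e:JPdual} sends the whole square towards $(0,0)$. So the support of $\nu_x$ contains $(0,0)$ and its two successive images under the digit $(1,1)$, namely $(0,1)$ and $(1/2,1/2)$. These three points are not collinear. Theorem~\ref{t:main} now gives the natural extension and statement (1).

For (2), let $w$ be a word admissible at $x$, with matrix $W$. Then
\[
\Pr(w\mid x)=\frac{\phi(W\cdot x)}{\phi(x)\,(\bq\,\bx)^3},
\]
where $\bq=q\,(1,s,t)$ is the first row of $W$ and $s,t\in[0,1]$. Thus $\Pr(w\mid x)$ is comparable to $q^{-3}$, uniformly in $w$ and $x$.

Fix a typical $x^*\in I^+$. We have just seen that $\Pr(w)\le C\Pr(w\mid x^*)$ for every word. So the law of $\omega$ is absolutely continuous with respect to its law given $x^*$. Under the latter, $\omega$ is a function of $u$, by (a.). Hence the same is true under the former. In particular, the last digit $(a,b)$ is almost surely a function of $(s,t)$, and the dual algorithm is
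\[
T^*(s,t)=\Big(\frac{1-as}t-b,\ \frac st\Big).
\]

For (3), the first row of $A(x)\cdots A(T^{N-1}x)$ is the triple of denominators $(q_N,q_{N-2},q_{N-1})$, and it has the same law as $\bq_N$. We have $|\bq_N|=2^{\lambda_1N+o(N)}$. By Proposition~\ref{p:dim} and (I3), any set that contains $\bq_N$ with probability at least $1/2$ has at least $2^{3\lambda_1N-o(N)}$ elements. Take $N=\lfloor(1-\epsilon)\lambda_1^{-1}\log R\rfloor$ and let $\epsilon\to0$. The upper bound is trivial.
\end{proof}

The argument for (3) applies to every unimodular algorithm of the plane that satisfies (c.).

\subsection{The Ostrowski map}

Exchanging the two coordinates of the image in the Jacobi--Perron map gives $T(x_1,x_2)=(\{1/x_1\},\{x_2/x_1\})$. Its invariant density was found by Ito \cite{It}, and its exponents are $\lambda_1$, $0$ and $-\lambda_1$. The action on linear forms is $(s,t)\mapsto(1,t)/(b+s+at)$. So $u$ lies on the line $t=0$, where the digit $a$ leaves no trace. Here (a.), (b.) and (c.) all fail. The degenerate case of Theorem~\ref{t:main} therefore occurs among the classical algorithms.

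\subsection{Homographies with full branches}

Let $T$ be a uniformly expanding interval map with finitely many homographic branches, each of them onto. Every branch has a second fixed point, outside the interval. Every past word has positive conditional probability, so the support of $\nu_x$ contains the annihilator of each of these points.

If these fixed points all coincide, then $T$ is homographically conjugate to a piecewise affine map, and $\nu_x$ is a point mass. In every other case, the planar map of \cite{AS} is the natural extension, and its attractor has Hausdorff dimension two. No relation among the coefficients is needed.

\section{Further questions}\label{s:questions}

The main question is whether Theorem~\ref{t:main} holds for $d\ge3$ when the matrices generate a Zariski dense group. For integer matrices, the count in Lemma~\ref{l:discrete} shows in every dimension that $x$ and the whole Oseledets flag of the past determine the orbit. What is missing is that $u$ determines this flag. When $d=3$, many needles through a point could lie in a common plane, and our estimate for strips does not exclude this.

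In the plane, we used integrality only in Lemma~\ref{l:discrete}, and any discrete subgroup would serve as well. Can the methods of the two main proofs be combined so as to allow arbitrary real matrices? One would also like a version for infinite invariant measures, which arise from indifferent fixed points.

Finally, our dual of the Jacobi--Perron algorithm is only measurable. Its digit can be computed with arbitrarily small probability of error from finitely many binary places of $(s,t)$, but we have no bound on the number of places needed. Is there an explicit rule?

\end{document}
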